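\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{subsec}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{mysubsection}[1]{\begin{subsec}\textbf{#1.}}{\end{subsec}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
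\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\ho}{\operatorname{ho}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Root}{\operatorname{Root}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title[An Ax--Kochen principle for spaces]{An Ax--Kochen Principle for the $(\infty,1)$-Category of Simply Connected Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the first-order theory of the $(\infty,1)$-category of simply connected $p$-complete spaces of bounded size is decidable, uniformly in $p$. We also determine, up to finite sets, the sets of primes at which a finite homotopy commutative diagram can be realized, and prove the rationality of generating functions which count Postnikov systems of spaces and of simplicial categories.
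\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

The homotopy category of spaces records which diagrams commute up to homotopy, but forgets the homotopies. What was forgotten can be restored one layer at a time, by means of the Postnikov tower
$$
\cX\to\dots\to P^n\cX\to P^{n-1}\cX\to\dots\to P^0\cX\simeq\ho\cX
$$
of a simplicial category $\cX$. Dwyer, Kan and Smith showed that the layers are attached by $k$-invariants, which lie in what is now called the Andr\'e--Quillen cohomology of an $(\infty,1)$-category, and which give the obstructions to realizing a homotopy commutative diagram (see \cite{DKS1,DKS2,HNP}). Blanc and Paoli \cite{BP} propose to study these groups by replacing $P^n\cX$ with an algebraic object.

Knowing the obstruction groups does not yet solve a realization problem, because each obstruction depends non-linearly on the choices made before it. The same difficulty arises in classifying Postnikov systems. Over the integers it cannot be overcome: already the extension problem for simply connected finite complexes is undecidable (see \cite{CKMVW}, and \cite{Man} for refinements). Our aim is to show that after $p$-completion all such problems can be solved, for all primes at once, and to describe how the answer varies with $p$.

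Call a simply connected space a \emph{$\Z_p$-space} if its homotopy groups are finitely generated $\Z_p$-modules. We consider two kinds of full subcategories of the $(\infty,1)$-category of spaces:
\begin{itemize}
\item $\cC_p(b)$ consists of the $\Z_p$-spaces $X$ such that $\widetilde H_*(X;\Fp)$ has total dimension at most $b$ and vanishes above degree $b$;
\item $\cT_p(n,r)$ consists of the $\Z_p$-spaces which are $n$-types, and whose homotopy groups each have at most $r$ generators over $\Z_p$.
\end{itemize}
A \emph{bounded family} $(\cA_p)_p$ is either $(\cC_p(b))_p$ or $(\cT_p(n,r))_p$. A \emph{first-order} statement about $\cA_p$ is built from Boolean connectives and quantifiers over objects, maps, homotopies, and higher homotopies, in any order (Definition \ref{dform}). It may have as a parameter the $p$-completion of a fixed finite diagram of finite complexes (or of $n$-types of finite type).

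For a monic $f\in\Z[t]$, let $\Root(f)$ be the set of primes $p$ such that $f$ has a root in $\Z_p$. A set of primes is \emph{elementary} if it is a Boolean combination of such sets and of finite sets. By Chebotarev's theorem, an elementary set has a rational density. Our main result is:

\begin{thma}
Let $(\cA_p)$ be a bounded family. The set of primes $p$ for which a given first-order statement holds in $\cA_p$ is elementary, and there is an algorithm which computes it. Every elementary set arises in this way.
\end{thma}
\noindent See Theorem \ref{tmain} and Corollary \ref{cconv} below. Without the bound on size the theory is undecidable (Remark \ref{rsharp}).

For the realization problem of Dwyer, Kan and Smith there is a finer answer:

\begin{thmb}
Let $X$ be a homotopy commutative diagram of simply connected finite complexes, indexed by a finite simplicial set. The set of primes $p$ such that the $p$-completion of $X$ is realizable differs by a finite set from $\Root(f)$, for some monic $f\in\Z[t]$. Conversely, for every monic $f$ there is such a diagram, indexed by a finite poset, for which this set is exactly $\Root(f)$.
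\end{thmb}
\noindent See Theorems \ref{treal} and \ref{tuniv} below. In particular, a diagram which is realizable at infinitely many primes is realizable at a set of primes of positive density.

Finally, we count $k$-invariants. Fix a finite category $C$ and integers $n\geq2$, $r\geq1$. Consider the simplicial categories with homotopy category $C$ in which each component of each mapping space is a simply connected $n$-type, whose homotopy groups are finite with at most $r$ generators. Let $a(m)$ be the number of these, up to equivalence over $C$, for which the product of the orders of all these groups is $m$.

\begin{thmc}
For every prime $p$ the series $\sum_l a(p^l)t^l$ is a rational function. For large $p$ it has a denominator $\prod_j(1-p^{u_j}t^{v_j})$, with $u_j$ and $v_j$ independent of $p$. The Dirichlet series $\sum_m a(m)m^{-s}$ has a rational abscissa of convergence. The same holds for the count of single $n$-types.
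\end{thmc}
\noindent See Theorem \ref{tzeta} below.

All three results come from one algebraic model: a simplicial category, defined by polynomial equations over $\Z$, whose $\Z_p$-points form an $(\infty,1)$-category of $p$-complete $n$-types (Theorem \ref{tmodel}). Its ingredients are classical: Kan's free simplicial groups \cite{Kan}, Curtis's connectivity theorem \cite{Cur}, Quillen's simplicial pro-$p$ groups \cite{Qui}, and Hall's polynomials \cite{Hal}. The closest earlier work is that of Ekedahl \cite{Eke}, who showed that nilpotent spaces of finite type, their maps, and their completions have models given by integer-valued polynomials. What we need in addition is one finite system of equations which parametrizes all the objects of bounded size, together with their coherent diagrams, at every prime.

Algebraic groups were brought into homotopy theory by Sullivan \cite{Sul} and Wilkerson \cite{Wil}, and were used by Nabutovsky and Weinberger \cite{NW} to decide homotopy equivalence. The idea of encoding equations by Whitehead products, which we use for the converse in Theorem B, is taken from \cite{CKMVW}. A different principle of Ax--Kochen type, for chromatic stable homotopy theory, is due to Barthel, Schlank and Stapleton \cite{BSS}. Theorem C is a higher analogue of du Sautoy's theorem on counting finite $p$-groups \cite{dS}. The model theory we use is that of Ax and Kochen \cite{AK,Ax} and of Hrushovski, Martin and Rideau \cite{HMR}.

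\begin{mysubsection}{Notations and conventions}
We write $\cS$ for the quasi-category of (unpointed) spaces, $\map$ and $\map_*$ for free and pointed mapping spaces, and $P^n$ for the $n$-th Postnikov section. A simplicial set is \emph{finite} if it has finitely many nondegenerate simplices.

The letter $R$ always stands for $\Z$ or some $\Z_p$. An \emph{$R$-group} is a discrete group if $R=\Z$, and a pro-$p$ group if $R=\Z_p$. Homomorphisms are continuous, and $\gamma_jG$ is the closed lower central series. An \emph{$R$-space} is a simply connected space whose homotopy groups are finitely generated $R$-modules. We recall from \cite[Ch.~VI]{BK} that a $\Z_p$-space $Y$ is $p$-complete, so that $\map(-,Y)$ inverts mod $p$ homology isomorphisms, and that the $p$-completion $X_p$ of a $\Z$-space $X$ has $\pi_*X_p=\pi_*X\otimes\Z_p$.
\end{mysubsection}

\begin{mysubsection}{Organization}
Section \ref{sback} collects what we need on nilpotent groups and on the model theory of $\Z_p$. The polynomial model is constructed in Section \ref{smodel}. Section \ref{sfirst} treats first-order properties, Section \ref{sreal} the realization of diagrams, and Section \ref{scount} the counting of Postnikov systems.
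\end{mysubsection}

\section{Background}\label{sback}

\begin{definition}
A \emph{polynomial set} is a rule $R\mapsto V(R)$, where $V(R)$ is a finite disjoint union of solution sets in powers of $R$ of finite systems of polynomial equations over $\Z$, which do not depend on $R$. A \emph{polynomial map} between two polynomial sets is given on each summand by polynomials over $\Q$, again independent of $R$.

Since denominators can be cleared, polynomial sets are closed under finite limits. A subset of $V(\Z_p)$ is \emph{definable} if it is given by a first-order formula in the language of rings which does not depend on $p$.
\end{definition}

\begin{mysubsection}{Free nilpotent groups}\label{shall}
Let $G$ be the free $R$-group on a finite set. Then $\gamma_jG/\gamma_{j+1}G$ is naturally the degree $j$ part $L_j(G^{\ab})$ of the free Lie algebra over $R$ on $G^{\ab}$. Each element of $G/\gamma_{c+1}G$ is uniquely a product $u_1^{\lambda_1}\cdots u_h^{\lambda_h}$ with $\lambda_i\in R$, where the $u_i$ are the basic commutators of weight at most $c$. In these coordinates the product and the power operation $(g,\lambda)\mapsto g^\lambda$ are polynomial maps. For $R=\Z$ this is due to Hall \cite{Hal}, and the polynomials can be computed \cite{LS}. By continuity the same polynomials serve for $\Z_p$.

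A homomorphism $f$ between two such groups, of the same class, is given by an arbitrary choice of images for the generators, and $f(\prod u_i^{\lambda_i})=\prod f(u_i)^{\lambda_i}$. Thus the homomorphisms form a polynomial set, and evaluation and composition are polynomial maps.
\end{mysubsection}

\begin{lemma}\label{lgood}
Let $G$ be a finitely generated free pro-$p$ group. If the groups $G/\gamma_jG$ are regarded as discrete, then $\operatorname{colim}_j\widetilde H^*(G/\gamma_jG;\Fp)$ is $\Hom(G,\Fp)$, concentrated in degree $1$.
\end{lemma}

\begin{proof}
Since $\Z_p/\Z$ is uniquely $p$-divisible, the discrete group $\Z_p$ has the mod $p$ cohomology of $\Z$, which is also its continuous cohomology. The group $G/\gamma_jG$ is a finite iterated central extension of copies of $\Z_p$. Hence its discrete and continuous cohomology agree, by the Hochschild--Serre spectral sequence. So the colimit is the reduced continuous cohomology of $G$, which has cohomological dimension at most $1$.
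\end{proof}

\begin{theorem}[Curtis \cite{Cur}]\label{tcurtis}
If $F$ is a connected free simplicial group, then $\pi_i\gamma_jF=0$ for $i<\log_2j$.
\end{theorem}

The same bound then holds for $L_j(A)$, for any connected, degreewise free simplicial abelian group $A$. Indeed, $A$ is simplicially homotopy equivalent to $F^{\ab}$, where $F$ is the loop group of a wedge of Moore spaces, and $L_j$ preserves simplicial homotopies.

\begin{theorem}[Ax--Kochen \cite{AK}, Ax \cite{Ax}]\label{tax}
For each sentence $\theta$ in the language of rings, the set $\{p:\Z_p\models\theta\}$ is elementary. There is an algorithm which decides whether $\theta$ holds in $\Z_p$ for all $p$.
\end{theorem}

It follows that a description of this set as an elementary set can be computed. Each description is itself expressed by a sentence (``$p=q$'' says that $q$ is not a unit), so we may run through all descriptions until we meet one which is equivalent to $\theta$ in every $\Z_p$.

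\begin{theorem}[{\cite[Theorems 1.3, 1.4 and \S6]{HMR}}]\label{thmr}
Let $D_{p,l}\subseteq\Q_p^N$ $(l\geq0)$ be a family of sets with equivalence relations, defined in the language of valued fields by formulas independent of $p$, in which $l$ is a variable of the value group. Suppose that the number $a_{p,l}$ of equivalence classes is always finite. Then $S_p(t)=\sum_la_{p,l}t^l$ is rational for every $p$. For large $p$ it is a polynomial of bounded degree divided by $\prod_j(1-p^{u_j}t^{v_j})$, with $u_j,v_j$ independent of $p$. If $a_{p,0}=1$ for all $p$, the abscissa of convergence of $\prod_pS_p(p^{-s})$ is rational or $-\infty$.
\end{theorem}

\section{A polynomial model for $n$-types}\label{smodel}

Simplicial groups model pointed spaces. In order to obtain free mapping spaces, we first build conjugation into their enrichment.

\begin{mysubsection}{The enrichment}\label{senrich}
Let $G$ and $H$ be simplicial groups, each of them either discrete or pro-$p$. An $m$-simplex of the usual function complex $\Hom(G,H)$ is a family of homomorphisms $f_\alpha:G_k\to H_k$, indexed by the maps $\alpha:[k]\to[m]$, such that $\theta^*f_\alpha=f_{\alpha\theta}\theta^*$. An element $h\in H_m$ acts on such a family by conjugating $f_\alpha$ by $\alpha^*h$.

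Let $\Gamma(G,H)_m$ be the groupoid of this action. Given arrows $h:f\to h\cdot f$ in $\Gamma(G,H)_m$ and $j:g\to j\cdot g$ in $\Gamma(H,J)_m$, we define their horizontal composite to be
$$
j\,g_{\mathrm{id}}(h):\ gf\longrightarrow(j\cdot g)(h\cdot f),
$$
as in the $2$-category of groups. This is strictly associative and compatible with the simplicial operators. So if $\Map(G,H)$ is the diagonal of the nerve of $\Gamma(G,H)$, we obtain a simplicial category. The classifying space
$$
BH:=\Map(1,H)
$$
is then a simplicial functor. It ignores the topology of $H$.

Let $EH$ be the contractible simplicial group with $(EH)_m=H_m^{m+1}$. Then $BH=EH/H$, so $BH$ is a Kan complex, and $\Map(G,H)=EH\times_H\Hom(G,H)$. Precomposition with $1\to G$ is thus a fibre bundle $\Map(G,H)\to BH$ with fibre $\Hom(G,H)$.
\end{mysubsection}

\begin{definition}\label{dcell}
For a simplicial set $A$, let $\Phi A$ be the degreewise free discrete group on $A$. Given a simplicial $R$-group $F$ and a map $\partial\Delta^d\to F$, we \emph{attach a $d$-cell} by freely adjoining a $d$-simplex with this boundary. This gives a square
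$$
\begin{CD}
\Phi\,\partial\Delta^d @>>> \Phi\Delta^d\\
@VVV @VVV\\
F @>>> F'
\end{CD}\leqno(*)
$$
in which $F'_k$ is the coproduct of $F_k$ and the free $R$-group on the surjections $[k]\to[d]$. We say that $F$ is \emph{cellular} if it is obtained from the trivial group by attaching finitely many cells, of dimensions $1\leq d_1\leq\dots\leq d_t$. In this case $F_0=1$, and each $F_k$ is a finitely generated free $R$-group.
\end{definition}

\begin{lemma}\label{lcell}
Let $F$ and $F'$ in $(*)$ be cellular.
\begin{itemize}
\item[(a)] We have $\pi_i\gamma_jF=0$ for $i<\log_2j$, and $BF$ is an $R$-space.
\item[(b)] There is a map $BF\cup e^{d+1}\to BF'$ which is an equivalence if $R=\Z$, and a mod $p$ homology isomorphism if $R=\Z_p$. Any element of $\pi_dBF$ can occur as the attaching map.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $R=\Z$ the first claim is Theorem \ref{tcurtis}. Let $R=\Z_p$. The normalized complex of $F^{\ab}$ is finite, free, and zero in degree $0$. So it is a sum of complexes of the forms $\Z_p$ and $\Z_p\xrightarrow{p^e}\Z_p$. Therefore $F^{\ab}\cong A\otimes\Z_p$ for a connected, degreewise free simplicial abelian group $A$, and $\gamma_jF/\gamma_{j+1}F\cong L_j(A)\otimes\Z_p$ has no homotopy below degree $\log_2j$. Now $\gamma_jF$ is the limit of the tower of fibrations $(\gamma_jF/\gamma_kF)_k$, whose homotopy groups stabilize in each degree. The first claim follows.

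For either $R$ and $i\geq1$, the group $\pi_{i+1}BF=\pi_iF$ equals $\pi_i(F/\gamma_jF)$ for large $j$. This is an abelian quotient of closed subgroups of a finitely generated nilpotent $R$-group, and so a finitely generated $R$-module. Also $\pi_1BF=\pi_0F=1$.

(b) The natural map $S^1\wedge A_+\to B\Phi A$ is an equivalence, since it is the diagonal of the inclusions of wedges of circles into the nerves of free groups. So the homotopy pushout of $BF\leftarrow B\Phi\,\partial\Delta^d\to B\Phi\Delta^d$ is $BF\cup e^{d+1}$. The attaching map is adjoint to $\partial\Delta^d\to F$, which can represent any element of $\pi_{d-1}F$. If $R=\Z$, then $B$ takes $(*)$ to a homotopy pushout, because the nerve does so in each simplicial degree.

If $R=\Z_p$, let $T$ be the total cofibre of $B(*)$, and let $T_j$ be the total cofibre obtained after dividing $F$ and $F'$ by $\gamma_j$. By (a), $\widetilde H^*(T;\Fp)=\operatorname{colim}_j\widetilde H^*(T_j;\Fp)$. There are first quadrant spectral sequences
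$$
E_1^{k,q}=\widetilde H^q(T_{j,k};\Fp)\ \Longrightarrow\ \widetilde H^{k+q}(T_j;\Fp),
$$
where $T_{j,k}$ is the total cofibre of the square of nerves of the groups in degree $k$. Pass to the colimit over $j$. By Lemma \ref{lgood}, the reduced cohomology of the four corners becomes $\Hom(-,\Fp)$ applied to $(*)$ in degree $k$. This is a pullback square with surjective horizontal maps. Hence the colimit of the $E_1$-terms vanishes, and so does $\widetilde H^*(T;\Fp)$.
\end{proof}

\begin{proposition}\label{pff}
If $F$ is cellular and $H$ is a simplicial $R$-group such that $BH$ is an $R$-space, then $\Map(F,H)\to\map(BF,BH)$ is an equivalence of Kan complexes.
\end{proposition}

\begin{proof}
This is a map of bundles over $BH$, so it suffices to prove the same for the map of fibres $\Hom(F,H)\to\map_*(BF,BH)$. With $\Phi A$ in place of $F$, that map is identified with the equivalence $H^A\to(\Omega BH)^A$. The functor $\Hom(-,H)$ takes $(*)$ to a pullback along the fibration $H^{\Delta^d}\to H^{\partial\Delta^d}$. The functor $\map_*(B-,BH)$ takes it to a homotopy pullback, by Lemma \ref{lcell}(b). We conclude by induction on the number of cells.
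\end{proof}

\begin{lemma}\label{lapprox}
Let $X$ be a $\Z_p$-space and let $e\geq1$.
\begin{itemize}
\item[(a)] The dimension of $\widetilde H_{\leq e}(X;\Fp)$ is bounded by a computable function, independent of $p$, of $e$ and of the numbers of generators of $\pi_2X,\dots,\pi_eX$.
\item[(b)] There are a cellular $F$ and an $e$-connected map $BF\to X$, where $F$ has $\dim H_j(X;\Fp)$ cells of dimension $j-1$ for $2\leq j\leq e$, and no other cells. The map is an equivalence if $H_{>e}(X;\Fp)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If the $\Z_p$-module $A$ has $r$ generators, then $\dim H_k(K(A,1);\Fp)\leq(k+1)^r$. The bar spectral sequence bounds the homology of $K(A,i+1)$ in terms of that of $K(A,i)$. Now apply the Serre spectral sequence to the Postnikov tower of $X$.

(b) Start from $F=1$. Suppose that $BF\to X$ has been constructed and is not an equivalence, and let $j\geq2$ be least with $\pi=\pi_j(X,BF)\neq0$. Additive maps between finitely generated $\Z_p$-modules are linear, so $\pi$ is an extension of two such modules, and $\pi/p\neq0$. By the relative Hurewicz theorem, $\pi/p=H_j(X,BF;\Fp)$ is the lowest nonzero relative homology group.

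If $j\leq e$, choose an element of $\pi$ which is nonzero mod $p$. It extends our map to $BF\cup e^j$. By Lemma \ref{lcell}(b) and the completeness of $X$, it extends further to $BF'$, where $F'$ has one more cell, of dimension $j-1$. This lowers the dimension of the relative homology by one in degree $j$, and leaves the other degrees unchanged. Repeat until the relative homology vanishes in degrees $\leq e$.
\end{proof}

\begin{definition}
A $\Z$-space has \emph{size $\leq s$} if it is equivalent to a CW complex with one vertex, no $1$-cells, and at most $s$ other cells. A $\Z_p$-space $X$ has \emph{size $\leq s$} if $\dim\widetilde H_*(X;\Fp)\leq s$. By Lemmas \ref{lcell} and \ref{lapprox}, in both cases these are exactly the spaces $BF$ with $F$ cellular on at most $s$ cells. Let $\cP_{n,s}(R)\subset\cS$ be the full subcategory of the $n$-types $P^nX$ of such spaces.
\end{definition}

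\begin{definition}\label{dmodel}
Fix $n\geq2$ and $s\geq1$, and put $c=2^{n+1}$. An object of $\cN_{n,s}(R)$ consists of a sequence $1\leq d_1\leq\dots\leq d_t\leq n$ with $0\leq t\leq s$, together with an $n$-truncated simplicial $R$-group $N$ of the following form:
\begin{itemize}
\item[(i)] $N_k$ is the free nilpotent $R$-group of class $c$ on the symbols $\eta^*x_i$, where $\eta$ runs over the surjections $[k]\to[d_i]$;
\item[(ii)] the degeneracies act on these symbols by composition.
\end{itemize}
The face homomorphisms are arbitrary, subject to the simplicial identities. We write $\widetilde N$ for the $n$-coskeletal extension of $N$, and take $\Map(\widetilde N,\widetilde N')$ as the mapping space from $N$ to $N'$.
\end{definition}

\begin{theorem}\label{tmodel}
Let $\cN=\cN_{n,s}$.
\begin{itemize}
\item[(a)] The objects of $\cN$ form a polynomial set, as do the $m$-simplices of its mapping spaces, for each $m$. All structure maps are polynomial, and all the polynomials can be computed.
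\item[(b)] The simplicial category $\cN(R)$ is enriched in Kan complexes, and $N\mapsto B\widetilde N$ induces an equivalence from its coherent nerve to $\cP_{n,s}(R)$.
\item[(c)] Under these equivalences, the functor $\cN(\Z)\to\cN(\Z_p)$ is $p$-completion.
\end{itemize}
\end{theorem}

\begin{proof}
(a) There are finitely many sequences $(d_i)$. For each of them, an object consists of finitely many homomorphisms between fixed free nilpotent groups, subject to finitely many identities. An element of $\widetilde N_m$ is a compatible family of elements of the $N_k$, indexed by the maps $[k]\to[m]$ with $k\leq n$. Since $\widetilde N'$ is $n$-coskeletal, an $m$-simplex of $\Hom(\widetilde N,\widetilde N')$ is a compatible family of homomorphisms $N_k\to N'_k$, with the same finite index set. An $m$-simplex of $\Map(\widetilde N,\widetilde N')$ is such a family together with $m$ elements of $\widetilde N'_m$. So (a) follows from \S\ref{shall} and the formulas of \S\ref{senrich}.

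(b) Write $\tr_n$ for the restriction to degrees $\leq n$. If $F$ is cellular on at most $s$ cells, then $\tr_n(F/\gamma_{c+1}F)$ is an object of $\cN(R)$. We claim that every object $N$ arises in this way. The faces of $x_i$ involve only those $x_j$ with $d_j<d_i$, so the degeneracies of $x_1,\dots,x_i$ generate a subobject $N^{(i)}$. Suppose that $N^{(i-1)}=\tr_n(F/\gamma_{c+1}F)$. The faces of $x_i$ define a map $\partial\Delta^{d_i}\to F/\gamma_{c+1}F$. It lifts to $F$, because the quotient map is a fibration with $n$-connected fibre, by Lemma \ref{lcell}(a). Attaching a cell along the lift produces $N^{(i)}$, which proves the claim.

For such an $F$, the map $F\to\widetilde N$ is an isomorphism on $\pi_i$ for $i<n$, and $\pi_i\widetilde N=0$ for $i\geq n$. Thus $B\widetilde N=P^nBF$, and the essential image of our functor is $\cP_{n,s}(R)$. Next, for any object $N'$, consider the square
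$$
\begin{CD}
\Map(\widetilde N,\widetilde N') @>>> \map(B\widetilde N,B\widetilde N')\\
@VVV @VVV\\
\Map(F,\widetilde N') @>>> \map(BF,B\widetilde N').
\end{CD}
$$
The left map is an isomorphism, since $\widetilde N'$ is $n$-coskeletal and of class at most $c$. The right map is an equivalence, since $B\widetilde N'$ is an $n$-type. The bottom map is an equivalence of Kan complexes by Proposition \ref{pff}. Hence so is the top map.

(c) The functor takes $N$ to its degreewise pro-$p$ completion $N_p$. Since $B$ is corepresented by the object $1$ of $\cN$, we have a simplicially natural map $B\widetilde N\to B\widetilde{N_p}$. It is $P^n$ of the map $BF\to BF_p$, where $F_p$ is the degreewise completion of $F$. By Lemma \ref{lcell}(b) and induction, $BF\to BF_p$ is a mod $p$ homology isomorphism into a $\Z_p$-space, that is, a $p$-completion. Finally, $P^n$ commutes with the completion of $\Z$-spaces.
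\end{proof}

We write $\cQ(R)=\cQ_{n,s}(R)$ for the coherent nerve of $\cN_{n,s}(R)$, and $B:\cQ(R)\to\cP_{n,s}(R)$ for the equivalence in (b).

\begin{corollary}\label{cpoly}
For each finite simplicial set $K$, the maps $K\to\cQ(R)$ form a computable polynomial set $V_K(R)$. Maps $K\to L$ induce polynomial maps $V_L\to V_K$.
\end{corollary}

\begin{proof}
An $m$-simplex of $\cQ(R)$ is a simplicial functor $\mathfrak C[\Delta^m]\to\cN(R)$. The mapping spaces of $\mathfrak C[\Delta^m]$ are finite, so $V_{\Delta^m}$ is a finite limit of the polynomial sets in Theorem \ref{tmodel}(a). In turn, $V_K$ is a finite limit of sets $V_{\Delta^m}$.
\end{proof}

\begin{mysubsection}{Homotopy groups}\label{spi}
For $1\leq i<n$, the group $\pi_{i+1}B\widetilde N$ is the group of Moore cycles in $N_i$, modulo the boundaries of Moore chains in $N_{i+1}$. The ring $\Z_p$ acts on it by powers. Therefore the following conditions are definable:
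\begin{itemize}
\item[(i)] given morphisms $N\to N_j$ induce isomorphisms $\pi_*B\widetilde N\to\prod_j\pi_*B\widetilde N_j$ (in particular, a given morphism is an equivalence);
\item[(ii)] $\pi_{i+1}B\widetilde N\cong\bigoplus_{j=1}^r\Z_p/(a_j)$, as a condition on $N$ and $a_1,\dots,a_r\in\Z_p$.
\end{itemize}
Indeed, (ii) says that there are cycles $z_1,\dots,z_r$ such that every cycle is homologous to some $\prod z_j^{\lambda_j}$, and that this product is a boundary if and only if $a_j$ divides $\lambda_j$ for all $j$.
\end{mysubsection}

\section{First-order properties}\label{sfirst}

We use the following language for quasi-categories. It is an instance of the languages of Makkai \cite{Mak} and of Bardomiano Mart\'inez and Henry \cite{BH}, and Lemma \ref{linv} is a truncated form of their invariance theorems.

\begin{definition}\label{dform}
\emph{Formulas in context $K$}, for $K$ a finite simplicial set, are defined recursively. There is a formula $\top$ in each context, and Boolean combinations of formulas in context $K$ are formulas in context $K$. If $K\subseteq L$ and $\varphi$ is a formula in context $L$, then $\exists_L\varphi$ is a formula in context $K$. A \emph{sentence} is a formula in the empty context.

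Given a quasi-category $\cC$ and $x:K\to\cC$, we write $\cC\models(\exists_L\varphi)(x)$ if $x$ has an extension $y:L\to\cC$ with $\cC\models\varphi(y)$. The connectives have their usual meaning.
\end{definition}

Adding a vertex to the context quantifies over objects, adding an edge quantifies over maps, and so on. For example, one can say that two objects are equivalent, that one is a retract of another, that a diagram has a coherent extension, or that any two such extensions are equivalent.

Call a functor an \emph{$m$-equivalence} if it is essentially surjective and induces equivalences on $P^m$ of all mapping spaces.

\begin{lemma}\label{linv}
Let $\varphi$ be a formula in which all contexts have dimension at most $m$, and let $U:\cC\to\cD$ be an $m$-equivalence. Then $\cC\models\varphi(x)$ if and only if $\cD\models\varphi(Ux)$. Moreover, equivalent diagrams in $\cC$ satisfy the same formulas.
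\end{lemma}

\begin{proof}
Suppose first that $U$ has the right lifting property for $\partial\Delta^k\subset\Delta^k$, for all $k\leq m$. Then each extension of $Ux$ to a context $L$ lifts to an extension of $x$, and the claim follows by induction on $\varphi$. This covers trivial fibrations, and hence also their sections.

Any $U$ factors as a section of a trivial fibration followed by an isofibration. So it remains to check this lifting property for an isofibration which is an $m$-equivalence. For $k=0$ it follows from essential surjectivity. For $k\geq1$ it suffices to solve the lifting problem up to homotopy in the Joyal model structure \cite[A.2.3.1]{HTT}. This can be done because $\mathfrak C[\Delta^k]$ is obtained from $\mathfrak C[\partial\Delta^k]$ by attaching one $(k-1)$-cell to one mapping space.

Finally, let $J$ be the nerve of the contractible groupoid on two objects. An equivalence of diagrams gives a map $K\to\cC^J$, and both evaluations $\cC^J\to\cC$ are trivial fibrations.
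\end{proof}

\begin{definition}\label{dint}
An \emph{integral diagram} for a bounded family $(\cA_p)$ is a map $x:K\to\cS$, with $K$ finite, whose completion $x_p$ takes values in $\cA_p$ for every $p$. We require its values to be simply connected finite complexes if $\cA_p=\cC_p(b)$, and $\Z$-spaces if $\cA_p=\cT_p(n,r)$.

For any $n$, and for $s$ large, $P^nx$ takes values in $\cP_{n,s}(\Z)$. So by Theorem \ref{tmodel} it is equivalent to $By$ for some $y\in V_K(\Z)$. We say that $x$ is given \emph{explicitly} if such points $y$ can be computed. This is so if $K$ is empty. It is also so for a strictly commutative diagram of finite $1$-reduced simplicial sets, since their Kan loop groups are cellular.
\end{definition}

\begin{theorem}\label{tmain}
Let $(\cA_p)$ be a bounded family, $x:K\to\cS$ an integral diagram, and $\varphi$ a formula in context $K$. There is a sentence $\theta$ in the language of rings such that, for every prime $p$,
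$$
\cA_p\models\varphi(x_p)\quad\Longleftrightarrow\quad\Z_p\models\theta .
$$
In particular, the set of primes at which this holds is elementary. If $x$ is given explicitly, both $\theta$ and this set can be computed.
\end{theorem}

\begin{proof}
Let $m\geq1$ bound the dimensions of the contexts in $\varphi$. We first choose $n$ and $s$.

If $\cA_p=\cC_p(b)$, take $n=b+m+1$ and $s\geq b$. By Lemmas \ref{lcell} and \ref{lapprox}, each $X\in\cA_p$ is built, up to completion, from cells of dimension at most $b$. For $Y\in\cA_p$ the map $Y\to P^nY$ has $n$-connected fibres. By induction over the cells of $X$, the fibres of
$$
\map(X,Y)\to\map(X,P^nY)\simeq\map(P^nX,P^nY)
$$
are $(n-b)$-connected. So $P^n$ is an $m$-equivalence from $\cA_p$ to its essential image $\cA'_p\subseteq\cP_{n,s}(\Z_p)$.

If $\cA_p=\cT_p(n,r)$, where we may assume $n\geq2$, put $\cA'_p=\cA_p$. By Lemma \ref{lapprox} with $e=n+1$, we can compute an $s$ such that $\cA'_p\subseteq\cP_{n,s}(\Z_p)$ for all $p$.

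In either case, increase $s$ so that $P^nx\simeq By$ for some $y\in V_K(\Z)$. Let $\cQ'_p\subseteq\cQ(\Z_p)$ be the full subcategory of objects which $B$ takes into $\cA'_p$. Its set of objects is definable, by \S\ref{spi}. In the first case it consists of the objects equivalent to one with $t\leq b$ and all $d_i<b$. In the second, it consists of those whose homotopy groups have at most $r$ generators.

Regard $y$ as a point of $V_K(\Z_p)$. By Theorem \ref{tmodel}(c), its image under $B$ is then equivalent to $P^nx_p$. So Lemma \ref{linv} gives
$$
\cA_p\models\varphi(x_p)\iff\cA'_p\models\varphi(P^nx_p)\iff\cQ'_p\models\varphi(y).
$$
In the last statement, a quantifier $\exists_L$ ranges over those points of $V_L(\Z_p)$ which have all their vertices in $\cQ'_p$ and have a prescribed restriction. By Corollary \ref{cpoly} and induction on $\varphi$, the statement is a formula of the language of rings in the coordinates of $y$, independent of $p$. These coordinates are integers, so substituting them gives a sentence $\theta$. Every step is effective, and Theorem \ref{tax} completes the proof.
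\end{proof}

\begin{remark}\label{rsharp}
The bound on the size cannot be dropped, even for $2$-types at a single prime. The monoids $[K(A,2),K(A,2)]=\operatorname{End}(A)$, for finitely generated $\Z_p$-modules $A$, are residually finite, and every finite semigroup embeds in one of them. Consider the sentence asserting that some object has self-maps which satisfy given relations up to homotopy, but violate one further relation. It holds if and only if there are such elements in a finite semigroup, and this is undecidable \cite{Gur}.
\end{remark}

\section{Realization of diagrams}\label{sreal}

A \emph{homotopy commutative diagram} indexed by a simplicial set $K$ is a functor $X:\ho K\to\ho\cS$. It is \emph{realizable} if it is isomorphic to the functor induced by a map $K\to\cS$. When $K$ is the nerve of a category, this means that $X$ is isomorphic to a strictly commutative diagram (see \cite{DKS2} and \cite[4.2.4.4]{HTT}).

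Choose representatives for the maps in $X$, giving $x:\sk_1K\to\cS$. The restriction of any realization to $\sk_1K$ is equivalent to $x$, because $\sk_1K$ is one-dimensional. Hence, by Lemma \ref{linv}, for finite $K$ the diagram $X$ is realizable if and only if $x$ extends to $K$.

\begin{theorem}\label{treal}
Let $K$ be finite, and let $X$ take values in simply connected finite complexes. The set of primes $p$ for which $X_p$ is realizable differs by a finite set from $\Root(f)$, for some monic $f\in\Z[t]$.
\end{theorem}

\begin{proof}
Apply the proof of Theorem \ref{tmain} to $x$ and the formula $\exists_K\top$, with $b$ large. This formula introduces no new vertices. So $X_p$ is realizable if and only if $W(\Z_p)\neq\emptyset$, where $W$ is the fibre of $V_K\to V_{\sk_1K}$ over the integral point $y$. We regard the equations of $W$ as defining a scheme of finite type over $\Z$.

The rest is a standard argument. Partition $W_\Q$ into finitely many smooth connected locally closed subvarieties $W_j$, and let $k_j$ be the algebraic closure of $\Q$ in the function field of $W_j$. For a suitable integer $M$, this extends to a partition of $W$ over $\Z[1/M]$ in which $W_j$ is smooth over $\Z[1/M]$, and has geometrically irreducible fibres over $\mathcal O_{k_j}[1/M]$.

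Let $p$ be large. A $\Z_p$-point of $W$ reduces to an $\Fp$-point of some $W_j$, so $k_j$ has a prime of degree one over $p$. Conversely, given such a prime, $W_j$ has an $\Fp$-point by the Lang--Weil estimate, and this point lifts to $\Z_p$ by Hensel's lemma. So we may take for $f$ the product of the minimal polynomials of integral primitive elements of the fields $k_j$.
\end{proof}

For the converse we need unknowns and constants. A homotopy commutative diagram prescribes its maps, so the unknowns will be homotopies. It prescribes no homotopies, so the constants will be supplied by a Toda bracket with zero indeterminacy.

\begin{theorem}\label{tuniv}
For each monic $f\in\Z[t]$ there is a homotopy commutative diagram $X$ of simply connected finite complexes, indexed by a finite poset, such that $X_p$ is realizable if and only if $f$ has a root in $\Z_p$, and $X$ is realizable if and only if $f$ has a root in $\Z$.
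\end{theorem}

\begin{proof}
For a space $Y$, let $Y_R$ denote $Y$ or $Y_p$, according as $R=\Z$ or $R=\Z_p$. Until Step 5 all spaces and maps are pointed. Write $f=\sum_{j=0}^df_jt^j$, and assume for now that $d\geq1$.

\smallskip\noindent\emph{Step 1: the equation.}
Let $A$ be the free abelian group on $e,\tau,c_0,\dots,c_d$. For $\omega\in\Lambda^2A$, write $\omega(a,b)$ for the coefficient of $a\wedge b$. Define $\lambda:\Lambda^2A\to\Z^{d+3}$ by
$$
\lambda(\omega)=\Bigl(\omega(e,c_0),\ \omega(e,\tau),\ \bigl(\omega(\tau,c_j)-\omega(e,c_{j+1})\bigr)_{0\leq j<d},\ \sum_jf_j\,\omega(e,c_j)\Bigr).
$$
This map is onto, since $f_d=1$. Put $\varepsilon=(1,0,\dots,0)$. We claim that $\lambda(u\wedge v)=\varepsilon$ has a solution $u,v\in A\otimes R$ if and only if $f$ has a root in $R$.

Given a root $t$, take $u=e+t\tau$ and $v=\sum_jt^jc_j$. Conversely, let $\omega=u\wedge v$ be a solution, and put $t=\omega(\tau,c_0)$. The Pl\"ucker relation
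$$
\omega(e,\tau)\,\omega(c_0,c_j)-\omega(e,c_0)\,\omega(\tau,c_j)+\omega(e,c_j)\,\omega(\tau,c_0)=0
$$
gives $\omega(\tau,c_j)=t\,\omega(e,c_j)$. Hence $\omega(e,c_j)=t^j$ for all $j$, and $f(t)=0$.

\smallskip\noindent\emph{Step 2: commutators.}
Take a wedge of $3$-spheres with $\pi_3=A$. By Hilton's theorem \cite{Hil} and the vanishing of $[\iota_3,\iota_3]$, its fifth homotopy group is $(\Z/2)^{d+3}\oplus\Lambda^2A$, with Whitehead product $[u,v]=u\wedge v$. Form $Y$ by attaching $6$-cells along a basis of $\ker\lambda$. Then
$$
\pi_3Y=A,\qquad\pi_5Y=(\Z/2)^{d+3}\oplus\Z^{d+3},\qquad[u,v]=\lambda(u\wedge v).
$$
Let $g:S^5\to Y$ represent $2\varepsilon$.

Let $W=S^2\cup_{[\iota,\iota]}e^4$, with pinch map $w:W\to S^4$. Since the attaching map suspends to zero, there is an exact sequence of groups
$$
0\to\pi_5Y_R\xrightarrow{\,w^*\,}[W,\Omega Y_R]\to\pi_3Y_R\to0 .
$$
The commutator of $\alpha,\beta\in[W,\Omega Y_R]$ factors through the reduced diagonal $W\to W\wedge W$. The square of a generator of $H^2(W)$ is twice a generator of $H^4(W)$, so this diagonal is homotopic to $w$ followed by a map $S^4\to S^2\wedge S^2$ of degree $\pm2$. Hence, if $\alpha$ and $\beta$ have images $u$ and $v$ in $\pi_3Y_R$, their commutator is $\pm w^*(2[u,v])$. By Step 1, $\pm w^*g$ is a commutator if and only if $f$ has a root in $R$.

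\smallskip\noindent\emph{Step 3: a Toda bracket.}
Let $V=S^2\vee S^2$, and consider the cofibre sequence
$$
S^4\xrightarrow{\,a\,}V\xrightarrow{\,i\,}C\xrightarrow{\,q\,}S^5,\qquad a=[\iota_1,[\iota_1,\iota_2]].
$$
As for any cofibre sequence, the Toda bracket $\langle q,i,a\rangle\subseteq\pi_5S^5_R=R$ contains the identity, up to sign. Its indeterminacy is $q_*\pi_5C_R+(\Sigma a)^*[\Sigma V,S^5_R]$. The first summand vanishes because $a$ has infinite order, and the second for dimension reasons. So the bracket consists of a single element, $\pm1$.

\smallskip\noindent\emph{Step 4: the diagram.}
Start with the free category on the graph
$$
W\xrightarrow{\,w\,}S^4\xrightarrow{\,a\,}V\xrightarrow{\,i\,}C\xrightarrow{\,q\,}S^5\xrightarrow{\,g\,}Y,\qquad V\to *\to C,
$$
and call the last composite $z$. Let $K_0$ be the $(\infty,1)$-category obtained from it by freely attaching the following cells to the mapping spaces:
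\begin{itemize}
\item[(i)] paths $h_1:ia\simeq za$ and $h_2:qi\simeq qz$, so that $qh_1$ and $h_2a$ together form a loop $\ell$ at $qza$;
\item[(ii)] two loops $\alpha$ and $\beta$ at $gqzaw$;
\item[(iii)] a based homotopy between the commutator of $\alpha$ and $\beta$ and the loop $g\ell w$.
\end{itemize}
Having finitely many cells, $K_0$ is presented by a finite simplicial set. Its homotopy category is generated by the graph, subject to $ia=za$ and $qi=qz$. So the spaces and maps named above form a homotopy commutative diagram $X^0$ of pointed spaces, indexed by $K_0$.

As before, $X^0_R$ is realizable if and only if the given maps extend over the cells (i)--(iii). The paths $h_1$ and $h_2$ are nullhomotopies of $ia$ and $qi$. They exist, and by Step 3 we have $\ell=\pm1$ for every choice of them. The remaining cells can thus be mapped if and only if $\pm w^*g$ is a commutator in $\pi_1\map_*(W,Y_R)$. By Step 2, this happens exactly when $f$ has a root in $R$.

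For $f=1$ we use the same diagram with $Y=S^5$ and $g$ the identity. Then $[W,\Omega Y_R]=R$ is abelian and $w^*g\neq0$, so there is never a realization.

\smallskip\noindent\emph{Step 5: the index category.}
Let $K$ be $K_0$ with an initial vertex adjoined, and send this vertex to a point. Diagrams of spaces on $K$ with a contractible initial value are the same as diagrams of pointed spaces on $K_0$. Moreover, free and pointed homotopy classes of maps into simply connected spaces agree. So we have an unpointed problem with the same answer.

Finally, there are a finite poset $I$ and a map from its nerve to $K$ which is a localization \cite[\S6.3.7]{Ker}. Let $X$ be the pullback of our diagram to $I$. A realization of $X_R$ inverts the arrows being localized, so it descends to $K$. There it realizes the original diagram, because $\ho K$ is the ordinary localization of $I$. The converse is clear.
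\end{proof}

\begin{corollary}\label{cconv}
Every elementary set of primes occurs in Theorem \ref{tmain}.
\end{corollary}

\begin{proof}
The sets $\Root(f)$ occur by Theorem \ref{tuniv}. The set $\{q\}$ is given by the statement that the degree $q$ map of $S^2$ has no homotopy inverse. These formulas do not quantify over objects, so their truth in $\cC_p(b)$ does not depend on $b$. Boolean combinations are obtained by taking the disjoint union of the contexts.
\end{proof}

\begin{example}
For $f=t^3-t-1$ we obtain a diagram which is realizable at a set of primes of density $2/3$. For $f=(t^2-13)(t^2-17)(t^2-221)$ we obtain a diagram which is not realizable, although its completion at every prime is.
\end{example}

\section{Counting Postnikov systems}\label{scount}

Fix a finite category $C$ and integers $n\geq2$, $r\geq1$. In order to apply Theorem \ref{thmr}, we first describe simplicial categories over $C$ by finite diagrams.

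\begin{mysubsection}{Segal diagrams}\label{ssegal}
Let $\Delta_C$ be the category of simplices of the nerve of $C$. A functor $Y:\Delta_C^{\op}\to\cS$ is \emph{Segal} if
$$
Y(f_1,\dots,f_k)\to Y(f_1)\times\dots\times Y(f_k)
$$
is an equivalence for every $k$-simplex, $k\geq0$. The same definition applies to the full subcategory $\Delta_C^{\leq m}$ of simplices of dimension at most $m$.

Consider simplicial categories $\cX$ with the same objects as $C$, equipped with a functor $\cX\to C$ which is the identity on objects. We take them up to weak equivalences over $C$. The nerve identifies their equivalence classes with those of Segal functors, $Y(f)$ being the part of the mapping space which lies over $f$ (see \cite{DKS2,Ber}). The functor $\ho\cX\to C$ is an isomorphism exactly when all the $Y(f)$ are connected.
\end{mysubsection}

\begin{lemma}\label{ltrunc}
Restriction is an equivalence from the Segal functors on $\Delta_C$ with values in $n$-types to those on $\Delta_C^{\leq n+3}$.
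\end{lemma}

\begin{proof}
Extend $Y$ by limits to simplicial sets over the nerve of $C$. For a $k$-simplex $\sigma$, let $\mu_\sigma:Y(\sigma)\to Y(\partial\sigma)$ be the matching map. If $k\geq2$, let $\Lambda\sigma$ be the horn which omits the face $d_1\sigma$. It is obtained from the spine of $\sigma$ by filling horns $\Lambda^j_1$ with $j<k$. So by induction, if $Y$ is Segal below dimension $k$, then it is Segal at $\sigma$ if and only if the composite
$$
Y(\sigma)\xrightarrow{\ \mu_\sigma\ }Y(\partial\sigma)\longrightarrow Y(\Lambda\sigma)
$$
is an equivalence. The second map here is a pullback of $\mu_{d_1\sigma}$.

Let $Y$ be Segal up to dimension $n+3$. For $k=1$ the map $\mu_\sigma$ is $n$-truncated, and a section of a $j$-truncated map is $(j-1)$-truncated. Hence $\mu_\sigma$ is $(n+1-k)$-truncated for $1\leq k\leq n+3$, and is an equivalence for $k=n+3$. By induction on $k$, it follows that $Y$ is Segal in all higher dimensions if and only if all higher $\mu_\sigma$ are equivalences. This says that $Y$ is the right Kan extension of its restriction to $\Delta_C^{\leq n+3}$.
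\end{proof}

Let $a(m)$ be the number of equivalence classes of $\cX$ as in \S\ref{ssegal} such that each $Y(f)$ is a simply connected $n$-type, each $\pi_iY(f)$ is finite with at most $r$ generators, and
$$
\prod_{f}\ \prod_{i=2}^n|\pi_iY(f)|=m .
$$

\begin{theorem}\label{tzeta}
The numbers $a(m)$ are finite, and
$$
\sum_{m\geq1}a(m)m^{-s}=\prod_pS_p(p^{-s}),\qquad\text{where}\quad S_p(t)=\sum_{l\geq0}a(p^l)t^l .
$$
Each $S_p$ is a rational function. For large $p$ it is a polynomial of bounded degree divided by $\prod_j(1-p^{u_j}t^{v_j})$, with $u_j,v_j$ independent of $p$. The Dirichlet series has a rational abscissa of convergence.

The same holds if $a(m)$ counts the simply connected $n$-types $Y$ with $\prod_i|\pi_iY|=m$, each $\pi_iY$ having at most $r$ generators.
\end{theorem}

\begin{proof}
Let $K$ be the $(n+3)$-skeleton of the nerve of the finite category $(\Delta_C^{\leq n+3})^{\op}$. Mapping spaces between $n$-types are $n$-truncated, so diagrams of $n$-types on this category are the same as diagrams on $K$. By Lemma \ref{ltrunc}, we are therefore counting certain diagrams on the finite simplicial set $K$.

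For given $m$ there are finitely many possible values of these diagrams, since the groups containing their $k$-invariants are finite. The mapping spaces between the values have finitely many components and finite homotopy groups. Hence $a(m)$ is finite. A simply connected $n$-type with finite homotopy groups is naturally the product of its $p$-completions, and mapping spaces between factors at different primes are contractible. So $a$ is multiplicative, and $a(1)=1$. This gives the Euler product.

When $m=p^l$, all values of our diagrams lie in $\cT_p(n,(n+3)r)$. By Lemma \ref{lapprox} there is a size bound $s_0$, independent of $p$, such that this category is contained in $\cP_{n,s_0}(\Z_p)$. Form $V_K$ using $\cQ_{n,s_0}$. Let $D_{p,l}\subseteq V_K(\Z_p)$ be the set of those $y$ for which $By$ is Segal, and for which there are nonzero $a_{f,i,j}\in\Z_p$ with
$$
\pi_iBy(f)\cong\bigoplus_{j=1}^r\Z_p/(a_{f,i,j})\quad(2\leq i\leq n),\qquad v_p\Bigl(\prod_{f,i,j}a_{f,i,j}\Bigr)=l .
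$$
Call $y$ and $y'$ equivalent if they are the two restrictions of a point of $V_{K\times\Delta^1}(\Z_p)$ which is an equivalence at each vertex of $K$. This is just equivalence in $\Fun(K,\cQ(\Z_p))$. So by Theorem \ref{tmodel}(b), the set $D_{p,l}$ has exactly $a(p^l)$ classes.

By Corollary \ref{cpoly} and \S\ref{spi}, the family $D_{p,l}$ and the equivalence relation are defined by formulas independent of $p$. (One more coordinate can be used to label the summands of $V_K$.) So Theorem \ref{thmr} applies. The abscissa of convergence is not $-\infty$: the simplicial category $C\times K(\Z/k,2)$, where the second factor is regarded as a simplicial group, shows that $a(m)\neq0$ for infinitely many $m$.

For single $n$-types, take $K=\Delta^0$ and omit the Segal condition.
\end{proof}

\end{document}
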